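\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}

\theoremstyle{remark}
\newtheorem*{sketch}{Sketch of the proof}

\renewcommand{\o}{{\mathcal O}}
\renewcommand{\r}{{\mathbb R}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\ex}{\operatorname{Ex}}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\rdown}[1]{\lfloor{#1}\rfloor}
\newcommand{\rup}[1]{\lceil{#1}\rceil}
\newcommand{\tw}[1]{\langle{#1}\rangle}

\title[Grauert-Riemenschneider vanishing for threefolds]
{A short proof of Grauert-Riemenschneider vanishing for threefolds in characteristic $p>5$}
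\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the vanishing theorem of Bernasconi and Koll\'ar for excellent dlt threefolds. The sheaf is filtered on a single log resolution, and each graded piece is computed on a convenient birational model of the surface that carries it.
\end{abstract}
\maketitle

\section{Introduction}

If $g\colon Y\to X$ is a resolution of a complex variety, then $\omega_Y$ has no higher direct images, by a theorem of Grauert and Riemenschneider. In characteristic $p$ there are counterexamples from dimension 3 on. Bernasconi and Koll\'ar \cite{BK} proved that vanishing does hold over dlt 3-folds when $p>5$, and for a larger class of line bundles.

\begin{defn}[G-R vanishing]\label{gr.defn}
Let $X$ be a normal, excellent scheme with a dualizing complex and $\Delta$ an $\r$-divisor with coefficients in $[0,1]$. Consider a log resolution $g\colon X'\to X$ of $(X,\Delta)$, a $\z$-divisor $D'$ and an effective $\r$-divisor $\Delta'$ on $X'$ such that
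\begin{enumerate}
\item $g_*\Delta'\leq\Delta$,
\item every $g$-exceptional divisor has coefficient $<1$ in $\Delta'$, and
\item $D'\sim_{g,\r}K_{X'}+\Delta'$.
\end{enumerate}
Following \cite{BK}, \emph{G-R vanishing holds over} $(X,\Delta)$ if $R^ig_*\o_{X'}(D')=0$ for all such $g,D',\Delta'$ and all $i>0$.
\end{defn}

We give a new proof of their main result.

\begin{thm}[{\cite[Theorem 3]{BK}}]\label{main.thm}
G-R vanishing holds over every 3-dimensional dlt pair $(X,\Delta)$ such that $X$ is excellent, has a dualizing complex, and the residue fields of its closed points are perfect of characteristic $p>5$.
\end{thm}

Earlier, Hacon and Witaszek \cite{HW} had reduced the rationality of klt 3-fold singularities over a field to Kawamata-Viehweg vanishing on log del Pezzo surfaces. The latter holds for $p>5$ by \cite{ABL}, and this bound is sharp.

The proof in \cite{BK} carries the whole statement through the steps of a minimal model program (MMP). It starts with snc pairs, which are treated by principalization and a computation on blow-ups. At each step, Fujita transforms and duality turn vanishing into Cohen-Macaulay properties. These are needed to make a restriction sequence on a singular 3-fold exact. Flips require a further argument.

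None of these steps occurs below. We use resolution, a Bertini theorem and the MMP for 3-folds, together with the same vanishing theorems for surfaces as \cite{BK}. We quote no vanishing or depth theorem for 3-folds.

\begin{sketch}
One reduces to a local klt pair and a sheaf of the form $\o_Y(K_Y+\rup{g^*M})$, where the resolution $Y$ dominates a plt blow-up $V\to X$. Let $F$ be the pull-back to $Y$ of the exceptional divisor $S\subset V$. We filter by the sheaves
$$
\o_Y\bigl(K_Y+\rup{g^*M-tF}\bigr),\qquad t\geq 0.
$$
After a small perturbation of $M$, each graded piece is a line bundle $\o_E(K_E+\rup{A})$ on a single component $E$ of $F$. Its cohomology is unchanged if we replace $E$ by its model at the moment when the MMP contracts it. That model is either of del Pezzo type or fibered over a curve, so the vanishing theorems for surfaces apply. Thus the MMP only supplies birational models, and we never compute cohomology on the singular 3-folds that it passes through.
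\end{sketch}

Several ingredients come from earlier work. Filtering by the multiples of $S$, and the estimate in Lemma~\ref{diff.lem}, are from \cite{HW}. The parameter $t$ is that of the jumping numbers of \cite{ELSV}. The perturbation is the usual tie breaking; compare the general ample divisor in \cite{Kol21}. A numerically trivial divisor is used to find a positive boundary component in \cite{dFKX}. Baudin, Kawakami and R\"osler \cite{BKR} also remove exceptional divisors one at a time on a fixed resolution; their G-R statement is for $\omega_Y$ and assumes that $X$ is Cohen-Macaulay.

\section{Preliminaries}

We use the terminology of \cite{Kol13}. All schemes are excellent and have a dualizing complex. For an $\r$-divisor $A$ on a normal scheme $Z$ we write
$$
\omega_Z\tw{A}:=\o_Z\bigl(K_Z+\rup{A}\bigr).
$$
Note that $\rup{A}=A+\{-A\}$, where $\{\ \}$ is the fractional part. A divisor on $T$ is $f$-big if it is big on the generic fiber of $T\to f(T)$. The negativity lemma is \cite[3.39]{KM}.

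\subsection{Vanishing for surfaces}

Recall that klt surfaces are $\q$-factorial. A projective surface $T$ is of \emph{del Pezzo type} if there is a klt pair $(T,\Theta)$ with $-(K_T+\Theta)$ ample. By Kodaira's lemma, nef and big is enough.

\begin{thm}\label{kv.thm}
Let $(T,B)$ be a 2-dimensional klt pair, $f\colon T\to Z$ a proper morphism, and $D$ a $\z$-divisor such that $D-(K_T+B)$ is $f$-nef and $f$-big. Then $R^if_*\o_T(D)=0$ for $i>0$ in each of the following cases.
\begin{enumerate}
\item $T$ is regular and $f$ is generically finite \cite[10.4]{Kol13}.
\item $f$ is projective and $\dim f(T)=1$ \cite[Theorem 3.3]{Tan}.
\item $f(T)$ is a point and $T$ is of del Pezzo type over a perfect field of characteristic $p>5$ \cite[Theorem 1.1]{ABL}.
\end{enumerate}
\end{thm}

Where the references take $B$ to be a $\q$-divisor, a small perturbation of $B$ reduces to that case.

\subsection{Round-ups}

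We need to know how $\omega_Z\tw{A}$ behaves under resolution and restriction.

\begin{lem}\label{push.lem}
Let $A$ be an $\r$-Cartier divisor on $Z$ such that $(Z,\{-A\})$ is klt, and let $\mu\colon Z'\to Z$ be a log resolution of this pair. Then $\mu_*\omega_{Z'}\tw{\mu^*A}=\omega_Z\tw{A}$. If $\dim Z=2$, then also
$$
H^i\bigl(Z',\omega_{Z'}\tw{\mu^*A}\bigr)=H^i\bigl(Z,\omega_Z\tw{A}\bigr)\quad\text{for every } i.
$$
\end{lem}

\begin{proof}
Set $D:=K_Z+\rup{A}$ and write $K_{Z'}+B'=\mu^*(K_Z+\{-A\})$. The coefficients of $B'$ are $<1$, so
$$
K_{Z'}+\rup{\mu^*A}=\rup{\mu^*D-B'}\geq\rdown{\mu^*D}.
$$
The difference is $\mu$-exceptional, hence the direct image is $\o_Z(D)$. If $\dim Z=2$, the higher direct images vanish by Theorem~\ref{kv.thm}(1).
\end{proof}

\begin{lem}\label{diff.lem}
Let $U$ be a $\q$-factorial 3-fold, $N$ an $\r$-divisor and $E\not\subset\supp N$ a prime divisor with normalization $T$. If $(U,E+\{-N\})$ is plt, then
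$$
\{-N|_T\}\leq\diff_T\{-N\},
$$
and $(T,\{-N|_T\})$ is klt.
\end{lem}

\begin{proof}
Let $C\subset T$ be a prime divisor and localize $U$ at the generic point of its image. By the description of plt surface germs \cite[3.35--36 and 3.45]{Kol13}, there is an integer $m\geq 1$ such that $m$ times every $\z$-divisor is Cartier and $C$ has coefficient $1-\frac1m$ in $\diff_T(0)$. Thus $\{-\rup{N}|_T\}\leq\diff_T(0)$. Since $-N=-\rup{N}+\{-N\}$, we get
$$
\{-N|_T\}\leq\diff_T(0)+\{-N\}|_T=\diff_T\{-N\}.
$$
The pair $(T,\diff_T\{-N\})$ is klt by the easy direction of adjunction \cite[4.8]{Kol13}, and the last assertion follows.
\end{proof}

\subsection{Resolutions and plt blow-ups}

\begin{say}[Local setting]\label{local.say}
Let $(X,\Delta)$ be a 3-dimensional klt pair, where $X$ is the spectrum of a local ring with maximal ideal $\m$ and perfect residue field of characteristic $p>5$. Unless another morphism is named, nef, big and ample are meant over $X$.

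If $U\to X$ is projective and birational with $U$ normal, let $\Theta_U$ be the sum of the birational transform of $\Delta$ and of all exceptional prime divisors $E_j$. Every $\r$-Cartier divisor on $X$ is $\r$-linearly trivial, so
$$
K_U+\Theta_U\sim_{\r}\textstyle\sum a_jE_j,
$$
where the $a_j>0$ are the log discrepancies. We quote three results.
\begin{enumerate}
\item (Resolution; \cite{CP, CJS} and \cite[Corollary 3 and Remark 5]{KW}.) Any finite set of proper birational models of $X$ is dominated by a projective log resolution $Y$ of $(X,\Delta)$ that has an ample exceptional divisor $-\sum h_jE_j$. All $h_j$ are positive by the negativity lemma.
\item (Bertini; \cite[Theorem 2.17]{BMP}, applied to the strata of $\Theta_Y$.) If $H$ is an ample $\q$-divisor on $Y$, then for some $m\geq2$ there is a reduced divisor $H'\sim mH$ such that $H'+\supp\Theta_Y$ is a reduced snc divisor.
\item (MMP; \cite[Theorem G]{BMP}.) Let $Y\to Z\to X$ be projective birational morphisms of normal schemes and $(Y,\Theta)$ a $\q$-factorial dlt pair. Then the $(K_Y+\Theta)$-MMP over $Z$ can be run, and it terminates with a minimal model.
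\end{enumerate}
Suppose in (3) that $K_Y+\Theta\sim_{Z,\r}\Gamma$ with $\Gamma$ exceptional over $Z$. On the minimal model the transform of $\Gamma$ is nef over $Z$, hence $\leq0$ by the negativity lemma. So \emph{every divisor with positive coefficient in $\Gamma$ is contracted}.
\end{say}

The next lemma is the standard construction of a plt blow-up; compare \cite[Lemma 1]{Xu} and \cite[Proposition 2.15]{GNT}.

\begin{lem}\label{plt.lem}
In the setting of Paragraph~\ref{local.say}, there is a projective birational morphism $V\to X$ with exactly one exceptional divisor $S$ such that
\begin{enumerate}
\item $(V,\Theta_V)$ is $\q$-factorial and plt,
\item $-S$ is nef and $-S|_S$ is big, and
\item $S$ contains the fiber over the closed point of $X$, as a set.
\end{enumerate}
\end{lem}

\begin{proof}
Take $Y$ as in (\ref{local.say}.1), dominating the blow-up of $\m$. After perturbing and rescaling, we have an ample $\q$-divisor $H=-\sum h_jE_j$ with $h_1>a_1$ and $h_j<a_j$ for $j>1$. With $H'$ as in (\ref{local.say}.2), run the MMP over $X$ for
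$$
K_Y+\Theta_Y+\tfrac1mH'\sim_{\r}\Gamma:=\textstyle\sum(a_j-h_j)E_j.
$$
Let $V$ be the result, and let $u\colon W\to Y$ and $v\colon W\to V$ be a common resolution. The $E_j$ with $j>1$ are contracted. Since $u^*\Gamma\geq v^*\Gamma_V$ and $\Gamma$ is not effective, $\Gamma_V\neq0$. So $E_1$ survives as a divisor $S$, and the nef divisor $\Gamma_V$ is a positive multiple of $-S$. The pair $(V,\Theta_V)$ is $\q$-factorial and dlt with $\rdown{\Theta_V}=S$, hence plt.

The transform of $H$ is $-h_1S$. The divisor $v^*(-h_1S)-u^*H$ is $v$-exceptional, and it is effective by the negativity lemma. Restricting it to the transform of $S$ shows that $-S|_S$ is big. Finally, $S$ meets the closed fiber and $-S$ is nef, so (3) holds by \cite[3.39(2)]{KM}.
\end{proof}

\section{Grauert-Riemenschneider vanishing theorem}

We first reduce the theorem to one well chosen resolution of a klt singularity, which is then treated in Proposition~\ref{klt.prop}.

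\begin{proof}[Proof of Theorem~\ref{main.thm}]
Let $g,D',\Delta'$ be as in Definition~\ref{gr.defn}. We localize $X$ at a closed point. By Theorem~\ref{kv.thm}(1) we may assume that $X$ still has dimension 3. The fibers of $g$ have dimension $\leq2$, so we must show that $H^i(X',\o_{X'}(D'))=0$ for $i=1,2$.

\medskip
\emph{Step 1. We may assume that $\rdown{\Delta'}=0$.} A component $R$ of $\rdown{\Delta'}$ is not exceptional, and
$$
D'|_R\sim_{g,\r}K_R+\{\Delta'\}|_R+(\rdown{\Delta'}-R)|_R.
$$
By the snc condition, no component of the last summand lies in $\ex(g)$.\footnote{As in \cite{Kol13}, the exceptional locus of a log resolution is a divisor. The claim also holds without this convention. The generic point of such a component maps to the generic point of an lc center, hence to the regular locus of $X$, and there $\ex(g)$ has pure codimension one.} So that summand is $g$-nef, and $H^i(R,\o_R(D'))=0$ for $i>0$ by Theorem~\ref{kv.thm}(1). We can therefore replace $(D',\Delta')$ by $(D'-R,\Delta'-R)$, and repeat.

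Now write $D'=K_{X'}+\Delta'+g^*M$ with $M$ an $\r$-Cartier divisor on $X$. Then
$$
\Delta'=\{-g^*M\},\qquad \o_{X'}(D')=\omega_{X'}\tw{g^*M},\qquad \{-M\}\leq\Delta.
$$

\emph{Step 2. A klt boundary.} The dlt pair $(X,\Delta)$ has finitely many lc centers. They lie in $\rdown{\Delta}$, which is Cartier at their generic points. As $X$ is affine, there is an effective divisor $G\sim\rdown{\Delta}$ that contains none of them. Set
$$
\Delta_1:=\Delta+\epsilon\bigl(G-\rdown{\Delta}\bigr),\qquad 0<\epsilon\ll1.
$$
This change raises every log discrepancy that was 0. Computing on one log resolution of $(X,\Delta+G)$, we see that $(X,\Delta_1)$ is klt. Moreover $\{-M\}\leq\Delta_1$ and $\supp\Delta\subset\supp\Delta_1$.

\medskip
\emph{Step 3. Changing the resolution.} By Proposition~\ref{klt.prop} there is a log resolution $Y$ of $(X,\Delta_1)$, with a morphism $\sigma\colon Y\to X'$, such that $\F:=\omega_Y\tw{\sigma^*g^*M}$ has no higher cohomology. Here $\sigma$ is a log resolution of the klt pair $(X',\Delta')$, so $\sigma_*\F=\o_{X'}(D')$ by Lemma~\ref{push.lem}. We finish with Hironaka's Leray argument, as in \cite{BK}. First,
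$$
H^1(X',\o_{X'}(D'))\hookrightarrow H^1(Y,\F)=0.
$$
This proves the case $i=1$ of the theorem for all pairs. Applied to $(X',\Delta')$ and $\sigma$, that case gives $R^1\sigma_*\F=0$. Hence also $H^2(X',\o_{X'}(D'))\hookrightarrow H^2(Y,\F)=0$.
\end{proof}

\begin{prop}\label{klt.prop}
In the setting of Paragraph~\ref{local.say}, let $M$ be an $\r$-Cartier divisor with $\{-M\}\leq\Delta$. Then every proper birational model $X'$ of $X$ is dominated by a log resolution $g\colon Y\to X$ of $(X,\Delta)$ such that
$$
H^i\bigl(Y,\omega_Y\tw{g^*M}\bigr)=0\quad\text{for } i>0.
$$
\end{prop}

\begin{proof}
Take $S\subset V$ as in Lemma~\ref{plt.lem}, and then $Y$ as in (\ref{local.say}.1), dominating both $X'$ and $V$. Let $\pi\colon Y\to V$ be the induced morphism. Set
$$
F:=\pi^*S=\textstyle\sum f_jE_j,\qquad N_t:=g^*M-tF\quad (t\geq0).
$$

\emph{Step 1. We may assume that, for each $t$, at most one component of $F$ has an integral coefficient in $N_t$.} Choose an ample $\z$-divisor $H=-\sum h_jE_j$ such that the ratios $h_j/f_j$, for $f_j\neq0$, are distinct. After replacing $H$ by a multiple, we have $H'\sim H$ as in (\ref{local.say}.2). Then $P:=g_*H'$ is a principal divisor and $g^*P=H'+\sum h_jE_j$ is effective.

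Replace $(M,\Delta)$ by $(M-\epsilon P,\Delta+\epsilon P)$ with $0<\epsilon\ll1$. This does not change $\rup{g^*M}$. It remains true that $\{-M\}\leq\Delta$, that $(X,\Delta)$ is klt with log resolution $Y$, and that $(V,\Theta_V)$ is plt. If $m_j$ was the coefficient of $E_j\subset\supp F$ in $g^*M$, then its new coefficient in $N_t$ is integral exactly when
$$
t\in\frac{m_j+\z}{f_j}-\epsilon\,\frac{h_j}{f_j}.
$$
These sets are pairwise disjoint for all but countably many $\epsilon$.

\medskip
\emph{Step 2. The filtration.} The sheaves $\F_t:=\omega_Y\tw{N_t}$ decrease with $t$, and $\F_{t+\delta}=\F_t$ for $0<\delta\ll1$. They jump at a discrete set of values $t>0$. At such a value exactly one component $E$ of $F$ has an integral coefficient in $N_t$, and $\F_{t-\delta}=\F_t(E)$.

Add a principal $\z$-divisor to $N_t$ to get a divisor $N$ in which $E$ has coefficient 0. Then $N\sim_{\r}-tF$ and $\{-N\}\leq\Theta_Y$. Since $\Theta_Y$ has snc support, $\rup{N}|_E=\rup{N|_E}$. So we have an exact sequence
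$$
0\to\F_t\to\F_{t-\delta}\to\omega_E\tw{N|_E}\to0.
$$
The last term has no higher cohomology by Proposition~\ref{surf.prop} below. Therefore
$$
H^i(Y,\F_r)\to H^i(Y,\F_0)\quad\text{is surjective for all } r\geq0 \text{ and } i>0.
$$

By (\ref{plt.lem}.3), $\supp F$ contains the closed fiber of $g$. Given $n$, we thus have $\F_r=\F_0(-rF)\subset\m^n\F_0$ for $r$ large and divisible. Hence the map
$$
H^i(Y,\F_0)\to H^i(Y,\F_0/\m^n\F_0)
$$
is zero for every $n$ and $i>0$. The theorem on formal functions gives $H^i(Y,\F_0)=0$.
\end{proof}

It remains to deal with the graded pieces.

\begin{prop}\label{surf.prop}
Let $S\subset V$ satisfy the conclusions of Lemma~\ref{plt.lem}. Let $Y$ be a projective log resolution of $(X,\Delta)$ with a morphism $\pi\colon Y\to V$ over $X$, and let $E$ be a component of $F:=\pi^*S$. Let $N$ be an $\r$-divisor on $Y$. Assume that
\begin{enumerate}
\item $N\sim_{\r}-tF$ for some $t>0$,
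\item $\{-N\}\leq\Theta_Y$, and
\item $E$ has coefficient $0$ in $N$, and the other components of $F$ have non-integral coefficients.
\end{enumerate}
Then $H^i\bigl(E,\omega_E\tw{N|_E}\bigr)=0$ for $i>0$.
\end{prop}

\begin{proof}
We first choose a morphism $f\colon U\to Z$ that contracts a birational transform of $E$. If $E$ is the transform of $S$, we take $V\to X$. Otherwise we run the $(K_Y+\Theta_Y)$-MMP over $V$. Since $(V,\Theta_V)$ is plt, the exceptional divisor $K_Y+\Theta_Y-\pi^*(K_V+\Theta_V)$ contains $E$ with positive coefficient. So some step $f\colon U\to Z$ of this MMP contracts $E$.

In both cases $(U,\Theta_U)$ is $\q$-factorial and dlt. Let $E_U,F_U,N_U$ be the transforms of $E,F,N$ on $U$, and let $T$ be the normalization of $E_U$. We also write $f$ for the map $T\to Z$. Set
$$
A:=N_U|_T,\qquad B:=\{-A\},\qquad \Theta_T:=\diff_T(\Theta_U-E_U).
$$
By (2) and (3) we have $E_U+\{-N_U\}\leq\Theta_U$, so $(U,E_U+\{-N_U\})$ is plt. Lemma~\ref{diff.lem} shows that
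$$
(T,B)\text{ is klt}\quad\text{and}\quad B\leq\Theta_T.
$$

By (1), $N$ and $N_U$ are the pull-backs of the same divisor $\pi_*N$ on $V$. So they agree on the normalized graph of $Y\dashrightarrow U$, and hence $N|_E$ and $A$ have the same pull-back to a common log resolution of $E$ and $T$. The snc pair $(E,\{-N|_E\})$ is also klt. Applying Lemma~\ref{push.lem} to both surfaces gives
$$
H^i\bigl(E,\omega_E\tw{N|_E}\bigr)\cong H^i(T,\o_T(D)),\quad\text{where } D:=K_T+\rup{A}=K_T+B+A.
$$

\emph{Case 1: $E$ is the transform of $S$.} Up to $\r$-linear equivalence, $A$ and $-(K_T+\Theta_T)$ are positive multiples of $-S|_T$. So both are nef and big. The pair $(T,\Theta_T)$ is klt by adjunction, hence $T$ is of del Pezzo type if $f(T)$ is a point. Since $X$ is affine, Theorem~\ref{kv.thm}(2--3) gives $H^i(T,\o_T(D))=0$ for $i>0$.

\medskip
\emph{Case 2: $E$ is $\pi$-exceptional.} We show that $R^if_*\o_T(D)=0$ for every $i\geq0$, which is enough by the Leray spectral sequence. Here $f\colon U\to Z$ is an extremal contraction over $V$. Thus $F_U$ and $A$ are numerically $f$-trivial, while $-E_U$ and $-(K_T+\Theta_T)$ are $f$-ample. The pair $(T,\Theta_T)$ is lc by adjunction, so $(T,(1-\delta)\Theta_T)$ is klt for $0<\delta\ll1$. Again $T$ is of del Pezzo type if $f(T)$ is a point.

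For $i=0$, note that
$$
-D\equiv_f-(K_T+\Theta_T)+(\Theta_T-B)
$$
is the sum of an $f$-ample and an effective divisor. The generic fiber of $T\to f(T)$ has positive dimension, so $\o_T(D)$ has no nonzero sections on it. Hence $f_*\o_T(D)=0$.

Now let $i>0$. The divisor $F_U$ is effective and numerically $f$-trivial, and its component $E_U$ is negative on the extremal ray. So another component $E'$ of $F_U$ is $f$-ample. Both $E_U$ and $E'$ lie in $\rdown{\Theta_U}$, so the dlt pair $(U,\Theta_U)$ is snc at the generic points of $E_U\cap E'$; see \cite[2.31]{Kol13}. Therefore the coefficient in $B$ of each component of $E'|_T$ equals the coefficient of $E'$ in $\{-N_U\}$. This is positive by (3). Thus, for $0<\delta\ll1$, the divisor $B':=B-\delta E'|_T$ is effective, the pair $(T,B')$ is klt, and
$$
D-(K_T+B')=A+\delta E'|_T
$$
is $f$-ample. Theorem~\ref{kv.thm}(2--3) gives $R^if_*\o_T(D)=0$.
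\end{proof}

\begin{rem}
Perfectness of the residue fields is used only in Theorem~\ref{kv.thm}(3). Bhutani \cite{Bhu} has extended that result, and with it Theorem~\ref{main.thm}, to imperfect fields of characteristic $p>5$. With \cite[Theorem 1.1]{Bhu} in place of \cite{ABL}, the proof above gives this extension as well.
\end{rem}

\begin{thebibliography}{BMP{\textsuperscript{+}}23}

\bibitem[ABL22]{ABL}
E.~Arvidsson, F.~Bernasconi and J.~Lacini, \emph{On the Kawamata-Viehweg vanishing theorem for log del Pezzo surfaces in positive characteristic}, Compos. Math. \textbf{158} (2022), 750--763.

\bibitem[BKR25]{BKR}
J.~Baudin, T.~Kawakami and L.~R\"osler, \emph{On Grauert-Riemenschneider vanishing for Cohen-Macaulay schemes of klt type}, arXiv:2506.21381.

\bibitem[BK23]{BK}
F.~Bernasconi and J.~Koll\'ar, \emph{Vanishing theorems for threefolds in characteristic $p>5$}, Int. Math. Res. Not. (2023), 2846--2866. Numbering as in arXiv:2012.08343.

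\bibitem[BMP{\textsuperscript{+}}23]{BMP}
B.~Bhatt, L.~Ma, Zs.~Patakfalvi, K.~Schwede, K.~Tucker, J.~Waldron and J.~Witaszek, \emph{Globally $+$-regular varieties and the minimal model program for threefolds in mixed characteristic}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{138} (2023), 69--227; arXiv:2012.15801.

\bibitem[Bhu25]{Bhu}
S.~Bhutani, \emph{On Kawamata-Viehweg vanishing for surfaces of del Pezzo type over imperfect fields}, arXiv:2509.18397.

\bibitem[CJS20]{CJS}
V.~Cossart, U.~Jannsen and S.~Saito, \emph{Desingularization: invariants and strategy}, Lecture Notes in Math., vol. 2270, Springer, 2020.

\bibitem[CP19]{CP}
V.~Cossart and O.~Piltant, \emph{Resolution of singularities of arithmetical threefolds}, J. Algebra \textbf{529} (2019), 268--535.

\bibitem[dFKX17]{dFKX}
T.~de~Fernex, J.~Koll\'ar and C.~Xu, \emph{The dual complex of singularities}, Adv. Stud. Pure Math. \textbf{74} (2017), 103--129.

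\bibitem[ELSV04]{ELSV}
L.~Ein, R.~Lazarsfeld, K.~E.~Smith and D.~Varolin, \emph{Jumping coefficients of multiplier ideals}, Duke Math. J. \textbf{123} (2004), 469--506.

\bibitem[GNT19]{GNT}
Y.~Gongyo, Y.~Nakamura and H.~Tanaka, \emph{Rational points on log Fano threefolds over a finite field}, J. Eur. Math. Soc. \textbf{21} (2019), 3759--3795.

\bibitem[HW19]{HW}
C.~Hacon and J.~Witaszek, \emph{On the rationality of Kawamata log terminal singularities in positive characteristic}, Algebr. Geom. \textbf{6} (2019), 516--529.

\bibitem[Kol13]{Kol13}
J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math., vol. 200, Cambridge Univ. Press, 2013. With a collaboration of S.~Kov\'acs.

\bibitem[Kol21]{Kol21}
J.~Koll\'ar, \emph{Relative MMP without $\q$-factoriality}, Electron. Res. Arch. \textbf{29} (2021), 3193--3203.

\bibitem[KM98]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math., vol. 134, Cambridge Univ. Press, 1998.

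\bibitem[KW21]{KW}
J.~Koll\'ar and J.~Witaszek, \emph{Resolution and alteration with ample exceptional divisor}, arXiv:2102.03162.

\bibitem[Tan18]{Tan}
H.~Tanaka, \emph{Minimal model program for excellent surfaces}, Ann. Inst. Fourier \textbf{68} (2018), 345--376.

\bibitem[Xu14]{Xu}
C.~Xu, \emph{Finiteness of algebraic fundamental groups}, Compos. Math. \textbf{150} (2014), 409--414.

\end{thebibliography}

\end{document}
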